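\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{lm}[thry]{Lemma}
\newtheorem{co}[thry]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[thry]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pg}{\mathfrak p}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}

\title{Generic regularity for $PU(2)$-monopoles\\ by counting jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A moduli space of $PU(2)$-monopoles contains a moduli space of instantons and a
union of Seiberg--Witten moduli spaces. Pidstrigach--Tyurin [PT] and
Okonek--Teleman [OT] proposed to use it to compare the two kinds of invariants.
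For this one has to know that, after a generic perturbation of the equations,
there are no singular points outside these two loci.

This generic regularity theorem is the main result of Teleman's paper
[T, Theorem 3.19], and was obtained independently by Feehan [F]. The parameters
are a Clifford map $\gamma$, which determines the metric, and the two
perturbations $\beta$, $K$ of order zero used in [PT]. Transversality is easy at
a solution whose spinor has rank two somewhere. The real problem is to exclude
the non-abelian solutions whose spinor has rank at most one everywhere.

Both authors do this by varying the metric. Teleman shows that the Zariski
tangent spaces of this locus have infinite codimension, and then covers the
locus, which may be singular, by Banach manifolds which are Fredholm of negative
index over the parameter space. Feehan uses a period map to an infinite
dimensional Grassmannian, a stratification of the space of Fredholm operators,
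and the unique continuation theorem for reducible monopoles of [FL]. A third
approach [FL] changes the equations by adding holonomy perturbations.

We replace these arguments by a dimension count at one point of the manifold.
Given a non-abelian solution of rank one, we solve the equations {\it for the
perturbation $\beta$}. We find that the Taylor series of $\beta$ is determined by
those of six real functions of four variables and nine real functions of three
variables. But $\beta$ has eight real components. Its jets of high order
therefore lie in a set of large codimension, which a generic $\beta$ avoids by
the finite dimensional Sard theorem. This argument uses neither the linearized
equations nor a variation of the metric. It gives the theorem of [T], together
with a sharper statement (Theorem \ref{main}):

\medskip
{\it For generic $(\gamma,\beta,K)$, the moduli space is smooth of the expected
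dimension away from the instantons and the abelian solutions. The same holds for
every fixed smooth $\gamma$, hence for every metric, and generic $(\beta,K)$.}
\medskip

In [F, \S1.1] a proof using only $(\beta,K)$ was considered out of reach.

The division of the proof according to the rank of the spinor, and the treatment
of rank two in section 3.2, are taken from [T, \S3.2] and [F, \S2]. Our starting
point, the relation (\ref{null}) below, appears in [T, \S3.3], and the
introduction of [T] suggests that overdeterminacy is the reason for the infinite
codimension. Counting Taylor coefficients by the Cauchy--Kovalevskaya recursion
is classical, as is Thom's method of avoiding small sets of jets; see [BDE], [KM]
for jet arguments applied to other overdetermined systems. The passage from $C^k$
to smooth parameters is Taubes' device [MS, Chapter 3]. The new ingredient is the
normal form of Lemma \ref{normal}, which makes the count possible.

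The proof of generic regularity is complete at the end of section 3. The other
principal result of [T], the Uhlenbeck compactification [T, Theorem 4.24], is
independent of it; see also [FL]. We add a short proof in section 4, for which we
claim no new method. It follows the instanton case [DK, \S4.4], but bounds the
spinor first. The local analysis then concerns only connections with bounded
self-dual curvature, and the continuity method on the sphere used in [T] is not
needed.

\section{$PU(2)$-monopoles}

\subsection{$Spin^{U(2)}$-structures and Clifford maps}

Let $X$ be a closed, connected, oriented 4-manifold. As in [T, \S2.1], we present
a $Spin^{U(2)}(4)$-bundle by Hermitian 2-bundles $S^+$, $S^-$, $E$ with
$\det S^+=\det S^-$. Its spinor bundles are $S^\pm\otimes E$. The real multiples
of the isometries $S^+\to S^-$ of determinant one form an oriented Euclidean
4-bundle $\R SU(S^+,S^-)$. A {\it Clifford map} is an orientation preserving
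isomorphism
$$\gamma:\Lambda^1\longrightarrow\R SU(S^+,S^-).$$
It defines a metric $g_\gamma$ on $X$, and extends to a complex linear
isomorphism $\Lambda^1_\C\to\Hom(S^+,S^-)$. The map
$$\Gamma_\gamma:\Lambda^2\longrightarrow su(S^+),\qquad
\Gamma_\gamma(\xi\wedge\eta)=\tfrac12\big(\gamma(\eta)^*\gamma(\xi)
-\gamma(\xi)^*\gamma(\eta)\big),$$
is surjective, and its kernel consists of the anti-self-dual forms.

For $\Psi\in S^+_x\otimes E_x$, let $\mu(\Psi)$ be the orthogonal projection of
the Hermitian endomorphism $\Psi\otimes\bar\Psi$ to $su(S^+_x)\otimes su(E_x)$.
In suitable unitary bases $\Psi=p\,f_1\otimes e_1+q\,f_2\otimes e_2$ with
$p,q\ge0$. In terms of the Pauli matrices one then has
\begin{equation}\label{mu}
4\mu(\Psi)=2pq\,\sigma_1\otimes\sigma_1-2pq\,\sigma_2\otimes\sigma_2
+(p^2+q^2)\,\sigma_3\otimes\sigma_3 .
\end{equation}
In particular, the tensor $\mu(\Psi)$ has rank three if $\Psi$ has rank two.

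\subsection{The $PU(2)$-monopole equations}

Fix smooth unitary connections $\nabla$ in $S^\pm$ which agree on the
determinant, and a smooth unitary connection in $\det E$. No compatibility with a
Levi-Civita connection is required. Fix an integer $l\ge5$, and let
$l<k\le\infty$.

Let $\mathcal A$ be the space of pairs $(A,\Psi)$ of Sobolev class $L^2_l$, where
$A$ is a unitary connection in $E$ with the given determinant and $\Psi$ is a
section of $S^+\otimes E$. We write $F_A$ for the trace-free part of the
curvature. The gauge group is $\mathcal G=L^2_{l+1}(SU(E))$.

Let $\mathcal P^k$ be the space of triples $\pg=(\gamma,\beta,K)$ of class $C^k$,
where $\gamma$ is a Clifford map, $\beta$ is a section of $\Hom(S^+,S^-)$, and
$K$ is a section of $GL(su(S^+))$. For smooth $\gamma$, let
$\mathcal P^k_\gamma\subset\mathcal P^k$ be the slice on which $\gamma$ is fixed.
The monopole equations for the parameter $\pg$ are
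\begin{equation}\label{SW}
\gamma(\nabla_A\Psi)+\beta\Psi=0,\qquad \Gamma_\gamma(F_A)-K\mu(\Psi)=0 .
\end{equation}
We denote the left hand side by $sw(A,\Psi,\pg)$, the space of solutions modulo
$\mathcal G$ by $\mathcal M_\pg$, and the part where $\Psi\not\equiv0$ by
$\mathcal M^*_\pg$.

A pair is {\it degenerate} if $\Psi$ has rank at most one at every point. It is
{\it abelian} if $\Psi$ is a section of $S^+\otimes L$ for an $A$-parallel line
subbundle $L\subset E$. By a {\it non-abelian} pair we always mean one which is
not abelian and has $\Psi\not\equiv0$. A solution is {\it regular} if the
derivative $D:L^2_l\to L^2_{l-1}$ of $sw$ with respect to $(A,\Psi)$ is
surjective.

We use the following standard facts.

\begin{enumerate}
\item[(a)] {\it Slices and elliptic theory} (see [DK, \S4.2], [FL, \S\S2--3]).
The group $\mathcal G$ acts freely on the pairs with $\Psi\not\equiv0$. The
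quotient is a Hilbert manifold, over which $sw(\cdot,\pg)$ defines a Fredholm
section, whose index is the {\it expected dimension}. Near a regular solution,
$\mathcal M^*_\pg$ is a smooth manifold of this dimension. At any solution,
$L^2_{l-1}=\im D\oplus\ker D^*$, where $\ker D^*$ is a finite dimensional space
of sections of class $L^2_l\subset C^2$. By elliptic regularity in a Coulomb
gauge, every solution is gauge equivalent to one of class $L^2_{l+1}$, and to a
smooth one if $\pg$ is smooth.

\item[(b)] {\it Aronszajn's theorem} [A]. Let $\Delta$ be a second order operator
on a vector bundle over $X$ whose symbol is the scalar $|\xi|^2$ for a $C^3$
metric, and whose other coefficients are bounded. A $C^2$ solution of
$\Delta w=0$ which vanishes to infinite order at one point is zero.

\item[(c)] {\it The Sard--Smale theorem} [Sm]. The regular values of a smooth
Fredholm map between separable Banach manifolds form a residual set, that is, a
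set containing a countable intersection of dense open sets.
\end{enumerate}

\section{Smooth moduli spaces}

\subsection{The difficulty}

Let $(A,\Psi)$ be a degenerate solution. Where $\Psi\ne0$, it is a section of
$S^+\otimes L$ for a unique line subbundle $L\subset E$. The variations
$\dot\beta\Psi$ of the Dirac equation stay in $S^-\otimes L$, so they do not span
$S^-\otimes E$. If $b$ is the second fundamental form of $L$, regarded locally as
a complex 1-form, the component of the Dirac equation in $S^-\otimes L^\perp$
shows that $\gamma(b)$ has a kernel. For a real form this would imply $b=0$, but
for a complex form it does not. Teleman observed that non-abelian degenerate
solutions do occur on K\"ahler surfaces [T, \S3.1]. We shall see that a small
change of $\beta$ removes all of them.

\subsection{Partial transversality}

\begin{pr}\label{partial}
Let $k<\infty$. At a solution which is not degenerate, the derivative of $sw$
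with respect to $(A,\Psi,\beta,K)$ is surjective.
\end{pr}

\begin{proof}
By (a), it suffices to show that an element $(\Phi,\Xi)\in\ker D^*$ vanishes if
it is $L^2$-orthogonal to all the variations $(\dot\beta\Psi,-\dot K\mu(\Psi))$.
On the non-empty open set where $\Psi$ has rank two, the bundle maps
\begin{align*}
\Hom(S^+,S^-)&\longrightarrow S^-\otimes E,& \dot\beta&\longmapsto\dot\beta\Psi,\\
\End(su(S^+))&\longrightarrow su(S^+)\otimes su(E),&
\dot K&\longmapsto\dot K\mu(\Psi)
\end{align*}
are isomorphisms, the second by (\ref{mu}). Hence $(\Phi,\Xi)$ vanishes on this
set. The symbol of $DD^*$ is block diagonal, and each of its two blocks is a
positive constant times $|\xi|^2$. After dividing the two equations
$DD^*(\Phi,\Xi)=0$ by these constants we can apply (b), which gives
$(\Phi,\Xi)=0$.
\end{proof}

\begin{co}\label{ranktwo}
Let $k<\infty$. For a residual set of parameters in $\mathcal P^k$, or in
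$\mathcal P^k_\gamma$, every solution which is not degenerate is regular.
\end{co}

\begin{proof}
The map $sw$ is polynomial in $(A,\Psi,\pg)$, hence smooth. By Proposition
\ref{partial} and (a), the gauge classes of its zeros with $(A,\Psi)$ not
degenerate form a separable Banach manifold, whose projection to the parameter
space is Fredholm. The regular values of this projection are the required
parameters, and (c) applies.
\end{proof}

\subsection{Monopoles with degenerate spinor. Generic regularity}

The main step is the following.

\begin{thry}\label{dense}
Let $\gamma$ and $K$ be smooth. The smooth sections $\beta$ for which
{\rm(\ref{SW})} has no non-abelian degenerate solution are dense in the
$C^\infty$-topology.
\end{thry}

Until the end of its proof, $\gamma$ and $K$ are fixed and $\beta$ is smooth. By
(a) we need only consider smooth solutions. The first lemma reduces the problem
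to a local one.

\begin{lm}\label{point}
For every non-abelian degenerate solution there is a point at which $\Psi\ne0$
and the second fundamental form of $L$ is not zero.
\end{lm}

\begin{proof}
Suppose that $L$ is parallel on $\Omega=\{\Psi\ne0\}$. By the Dirac equation and
(b), $\Psi$ does not vanish to infinite order anywhere. In particular $\Omega$ is
dense. Given $x\in X$, some iterated covariant derivative
$\nabla_{A,j_1}\cdots\nabla_{A,j_m}\Psi$ along coordinate fields is non-zero at
$x$. One of its two components in a frame of $S^+$ is a smooth local section of
$E$ which is non-zero at $x$. On $\Omega$ this section takes values in $L$,
because $L$ is parallel. So $L$ extends smoothly to a neighbourhood of $x$. Since
$\Omega$ is dense, these extensions agree and are parallel. The pair is therefore
abelian, a contradiction.
\end{proof}

By a {\it chart} we mean an open set $U\subset X$ with coordinates
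$(x^0,\dots,x^3)$, a unitary frame $(f_1,f_2)$ of $S^+$, a frame of $S^-$, and a
unit section of $\det E$. Fix a finite family of charts which covers $X$ and is
closed under permutations of the coordinates and of $f_1,f_2$. In a chart,
$\beta$ is a function with values in $\R^8$. Put
$\partial=(\partial_0,\dots,\partial_3)$ and
$\partial'=(\partial_1,\partial_2,\partial_3)$.

\begin{lm}\label{normal}
There is a countable family of triples $(U,G,H)$, independent of $\beta$, where
$U$ is a chart and $G,H$ are smooth maps on open subsets of Euclidean spaces,
with the following property. If {\rm(\ref{SW})} has a non-abelian degenerate
solution, then for one of these triples there are smooth functions $u$, $v$ on a
non-empty open subset of $U$, with values in $\R^9$ and $\R^6$ respectively, such
that
\begin{equation}\label{CK}
\partial_0u=G(x,u,v,\partial'u,\partial'v),\qquad
\beta=H(x,u,v,\partial u,\partial v).
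\end{equation}
\end{lm}

\begin{proof}
We work near a point $x_*$ given by Lemma \ref{point}.

\smallskip
{\it Step 1. The gauge.} Write $\Psi=f_1\otimes\psi_1+f_2\otimes\psi_2$, in a
chart for which $\psi_1(x_*)\ne0$. Put $\rho=|\psi_1|$ and $e_1=\psi_1/\rho$.
Complete $e_1$ to a unitary frame of $E$ such that $e_1\wedge e_2$ is the given
section of $\det E$. Since $\Psi$ has rank one,
$$\Psi=\rho\,s\otimes e_1,\qquad s=f_1+zf_2,$$
for a complex function $z$. The matrix of $A$ is $\frac12a\,\mathrm{id}+\alpha$,
where $a$ is the fixed connection form of $\det E$ and
$$\alpha=\sum_j\alpha_j\,dx^j=
\begin{pmatrix}i\lambda&-\bar b\\ b&-i\lambda\end{pmatrix}.$$
Here $\lambda=\sum\lambda_jdx^j$ is real, and $b=\sum b_jdx^j$ is the second
fundamental form, so $b(x_*)\ne0$. The components of the Dirac equation along
$e_2$ and $e_1$ are
\begin{align}
\gamma(b)s&=0,\label{null}\\
\beta s&=-\rho^{-1}\gamma\big(\nabla(\rho s)\big)
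-\gamma\big(\tfrac12a+i\lambda\big)s.\label{beta}
\end{align}

{\it Step 2. Equation {\rm(\ref{null})} determines $b_0$ and $z$.} Its left hand
side
$$Q(x,b_0,\dots,b_3,z)=\sum_jb_j\,\gamma_x(dx^j)(f_1+zf_2)$$
is a fixed smooth map $U\times\C^5\to\C^2$, holomorphic in $(b,z)$, with
$$\frac{\partial Q}{\partial b_0}=\gamma(dx^0)s,\qquad
\frac{\partial Q}{\partial z}=\gamma(b)f_2 .$$
At $x_*$ the map $\gamma(b)$ is not zero and kills $s$, so $\gamma(b)f_2\ne0$.
The four vectors $\gamma(dx^j)s$ span $S^-$. After permuting the coordinates we
may therefore assume that the two partial derivatives are linearly independent
over $\C$ at $x_*$.

By the implicit function theorem and second countability, the set of zeros of $Q$
at which these derivatives are independent is a countable union of relatively
open subsets, each of which is the graph of a smooth map
$$(b_0,z)=\varphi(x,b_1,b_2,b_3).$$
We choose these maps once and for all in each chart. Near $x_*$ our solution
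satisfies this relation for one of them. Put
$$u=(\alpha_1,\alpha_2,\alpha_3)\in su(2)^3=\R^9,\qquad
v=(\rho,\lambda_0,\beta f_2)\in\R\times\R\times\C^2=\R^6 .$$
Then $z$, $\alpha$ and $\Psi$ are smooth functions of $(x,u,v)$, and these
functions depend only on the chart and on $\varphi$.

\smallskip
{\it Step 3. The remaining equations.} Since
$\beta f_1=\beta s-z\,\beta f_2$, equation (\ref{beta}) gives the second formula
in (\ref{CK}).

A non-zero real form $dx^0\wedge\xi$ has square zero, so it is not
anti-self-dual. Hence the elements $\Gamma_\gamma(dx^0\wedge dx^j)$, $j=1,2,3$,
form a basis of $su(S^+)$. The curvature equation can therefore be solved for
$$F_{0j}=\partial_0\alpha_j-\partial_j\alpha_0+[\alpha_0,\alpha_j],
\qquad j=1,2,3,$$
in terms of $x$, $\Psi$ and $F_{12},F_{13},F_{23}$. The last three quantities and
the terms $\partial_j\alpha_0$ contain no derivative with respect to $x^0$. This
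gives the first formula in (\ref{CK}). We obtain one triple $(U,G,H)$ for each
chart and each $\varphi$.
\end{proof}

We now count. Let $j^r\beta(x)$ be the list of the partial derivatives of $\beta$
of order at most $r$ at $x$. It is a point of $\R^{d_r}$, where
$d_r=8\binom{r+4}4$. Put
$$n_r=6\binom{r+5}4+9\binom{r+4}3 .$$

\begin{lm}\label{count}
For every $r$ and every triple $(U,G,H)$ there is a smooth map $h$ from an open
subset of $U\times\R^{n_r}$ to $\R^{d_r}$ with the following property: whenever
{\rm(\ref{CK})} holds near $x$, one has $j^r\beta(x)=h(x,\zeta)$ for some
$\zeta$.
\end{lm}

\begin{proof}
Let $\zeta$ consist of the values at $x$ of all derivatives $\partial^Iv$ with
$|I|\le r+1$, and of those derivatives $\partial^Iu$ with $|I|\le r+1$ for which
$I_0=0$. These are $n_r$ real numbers.

Suppose $|I|\le r+1$ and $I_0\ge1$. Differentiating the first equation in
(\ref{CK}) expresses $\partial^Iu$ as a fixed smooth function of $x$, of the
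$\partial^Jv$ with $|J|\le|I|$, and of the $\partial^Ju$ with $|J|\le|I|$ and
$J_0<I_0$. By induction on $I_0$, all derivatives of $u$ of order at most $r+1$
at $x$ are fixed smooth functions of $(x,\zeta)$. Now differentiate the second
equation up to $r$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
We have
$$d_r-n_r=2\binom{r+4}4-15\binom{r+4}3=\frac{r-29}2\binom{r+4}3 .$$
Take $r=30$, so that $d_r>n_r+4$.

Since $X$ is compact, there is a finite dimensional space $V$ of smooth sections
of $\Hom(S^+,S^-)$ which realizes every $r$-jet at every point: one can take
polynomials in the charts, multiplied by cut-off functions. Let $\beta_0$ be any
smooth section. For each of the countably many maps $h$ of Lemma \ref{count}, put
$$Y_h=\{(w,x,\zeta)\mid w\in V,\ \ j^r(\beta_0+w)(x)=h(x,\zeta)\}.$$
The derivative of the defining equation with respect to $w$ is surjective. Hence
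$Y_h$ is empty or a manifold of dimension
$$\dim V+4+n_r-d_r<\dim V,$$
and its projection to $V$ has measure zero. So there are arbitrarily small
$w\in V$ which lie in none of these projections. By Lemmas \ref{normal} and
\ref{count}, there is no non-abelian degenerate solution for $\beta=\beta_0+w$.
\end{proof}

The generic regularity theorem follows by a Baire argument.

\begin{thry}\label{main}
Let $l<k\le\infty$, and let $\mathcal Q$ be either $\mathcal P^k$, or
$\mathcal P^k_\gamma$ for an arbitrary smooth Clifford map $\gamma$. There is a
residual, hence dense, subset of $\mathcal Q$ such that for every $\pg$ in this
subset all non-abelian solutions of {\rm(\ref{SW})} are regular. In particular,
away from the abelian locus, $\mathcal M^*_\pg$ is a smooth manifold of the
expected dimension.
\end{thry}

\begin{proof}
The set $\mathcal Z\subset\mathcal A$ of pairs which are abelian or have
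$\Psi\equiv0$ is closed. Indeed, let $(A_j,\Psi_j)\to(A,\Psi)$ be abelian pairs.
The orthogonal projections $\pi_j$ onto the corresponding line bundles satisfy
$\nabla_{A_j}\pi_j=0$. By the Arzel\`a--Ascoli theorem a subsequence converges
uniformly, and then in $C^1$. The limit is an $A$-parallel projection of rank one
which fixes $\Psi$.

Fix a smooth pair $\theta_0$. By Rellich's theorem the sets
$$\mathcal C_n=\{\theta\in\mathcal A\mid\ \|\theta-\theta_0\|_{L^2_{l+1}}\le n,\ \
\operatorname{dist}_{L^2_l}(\theta,\mathcal Z)\ge1/n\}$$
are compact in $\mathcal A$. By (a), every non-abelian solution is gauge
equivalent to an element of some $\mathcal C_n$.

Let $\mathcal D_n\subset\mathcal Q$ be the set of parameters for which
$\mathcal C_n$ contains a degenerate solution. It is closed, because
$\mathcal C_n$ is compact. Smooth parameters are dense in $\mathcal Q$, so by
Theorem \ref{dense} it has empty interior. Thus, for a residual set of
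parameters, no non-abelian solution is degenerate. Together with Corollary
\ref{ranktwo}, this proves the theorem for $k<\infty$.

For $k=\infty$, let $\mathcal R_n$ be the set of parameters for which all
solutions in $\mathcal C_n$ are regular. It is open in every class $C^k$, since
$\mathcal C_n$ is compact and surjectivity of $D$ is an open condition. We have
just seen that it is dense for each finite $k$. Hence a smooth parameter can be
approximated in each $C^k$-norm by smooth elements of $\mathcal R_n$. So
$\mathcal R_n$ is also open and dense for $k=\infty$, and we take the
intersection over $n$.
\end{proof}

\begin{re}
The proof of Theorem \ref{dense} does not use the invertibility of $K$. With
$K=0$ fixed, the sets $\mathcal D_n$ are still closed and nowhere dense. Thus the
ASD-$Spin^c$ equations generically have no non-abelian degenerate solutions. This
is the first part of [T, Theorem 3.21], and it too holds for every fixed smooth
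$\gamma$.
\end{re}

\section{The Uhlenbeck compactification}

In this section $\pg$ is a fixed smooth parameter with
$\langle K\xi,\xi\rangle>0$ for all $\xi\ne0$. This holds when $K$ is close to
the identity, as assumed in [T, \S4]. On $su(E)$ we use the norm
$|\xi|^2=-\tr\xi^2$. We need three general facts about $SU(2)$-connections, none
of which involves an equation.

\begin{enumerate}
\item[(d)] [U1, Theorem 1.3] There are $\varepsilon_0,M>0$ such that a Lipschitz
connection on a closed Euclidean 4-ball with $\|F\|_{L^2}\le\varepsilon_0$ is
equivalent, by an $L^2_2$ gauge transformation, to $d+\alpha$ with $d^*\alpha=0$
and $\|\alpha\|_{L^4}+\|\partial\alpha\|_{L^2}\le M\|F\|_{L^2}$.

\item[(e)] [U1, Theorem 1.5] A sequence of smooth connections on $S^3$ with
$L^2$-bounded curvature has a subsequence which converges weakly in $L^2_1$ after
gauge transformations. By approximation these can be taken to be smooth.

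\item[(f)] [DK, Corollary 4.4.8] Let $A_n$ be connections over a manifold.
Suppose each point has a neighbourhood on which every subsequence has a further
subsequence converging in $C^\infty_{\rm loc}$ modulo gauge. Then some
subsequence converges in $C^\infty_{\rm loc}$ modulo gauge on the whole manifold.
\end{enumerate}

\subsection{Estimates and regularity}

\begin{lm}[{compare [T, Proposition 4.11]}]\label{bound}
There is a constant $c_0$, independent of $c_2(E)$, such that $|\Psi|\le c_0$ and
$|F_A^+|\le c_0$ for every solution on $X$.
\end{lm}

\begin{proof}
Apply $-\sum_j\gamma(e^j)^*\nabla_{A,j}$ to the Dirac equation, where $(e^j)$ is
an orthonormal coframe. This gives the Weitzenb\"ock formula
$$\nabla_A^*\nabla_A\Psi+\Gamma_\gamma(F_A)\Psi=O(|\nabla_A\Psi|+|\Psi|),$$
where the error involves only $\gamma$, $\beta$ and the fixed connections. By
(\ref{SW}) and (\ref{mu}),
$\langle\Gamma_\gamma(F_A)\Psi,\Psi\rangle=\langle K\mu(\Psi),\mu(\Psi)\rangle
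\ge c|\Psi|^4$ with $c>0$. At a maximum of $|\Psi|$ we get
$$0\le\operatorname{Re}\langle\nabla_A^*\nabla_A\Psi,\Psi\rangle-|\nabla_A\Psi|^2
\le C|\Psi|^2-c|\Psi|^4 .$$
This bounds $\Psi$, and the curvature equation then bounds $F_A^+$.
\end{proof}

On a small geodesic ball $B$ we use normal coordinates and the Euclidean operator
$d^*$. We trivialize $\det E$ over $B$ and regard $A$ as an $SU(2)$-connection.

\begin{lm}\label{reg}
There is $\delta>0$ with the following property. Let $B$ have radius at most
$\delta$, and let $(\alpha,\Psi)\in L^2_1\times L^\infty$ be a weak solution on
$B$ with $d^*\alpha=0$, $\|\alpha\|_{L^4}\le\delta$ and $|\Psi|\le c_0$. Then
$(\alpha,\Psi)$ is smooth, and on compact subsets of $B$ each of its derivatives
is bounded independently of the solution.
\end{lm}

\begin{proof}
Let $P=d^*+d^+$ be the Euclidean operator. The curvature equation and the gauge
condition give
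$$P\alpha=\ell(\partial\alpha)+q(\alpha,\alpha)+f,$$
where $\ell$ is linear with coefficients $O(\delta)$, $q$ is bilinear with
bounded coefficients, and $f$ is bounded. For $\chi\in C_c^\infty(B)$, the form
$w=\chi\alpha$ satisfies on $\R^4$
$$Pw-Rw=f',\qquad Rw:=\ell(\partial w)+q(\alpha,w).$$
Here the coefficients of $R$ are extended by zero, and $f'$ is supported in $B$
and bounded in $L^4$.

For $p=2,3$, let $W_p$ be the completion of the compactly supported smooth forms
in the norm $\|\partial w\|_{L^p}$. Then $W_2\subset L^4$ and
$W_3\subset L^{12}$. By the Calder\'on--Zygmund inequality $P:W_p\to L^p$ is an
isomorphism, and its inverse is convolution with the same kernel for both values
of $p$. By H\"older's inequality $R:W_p\to L^p$ has norm $O(\delta)$. For small
$\delta$ the series $\sum_n(P^{-1}R)^nP^{-1}f'$ therefore converges in both
spaces, and in $W_2$ its sum is $w$. Hence $\alpha$ is bounded in
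$L^{12}_{\rm loc}$.

All the terms of order zero in the elliptic system formed by (\ref{SW}) and
$d^*\alpha=0$ are now bounded in $L^6_{\rm loc}$. So $(\alpha,\Psi)$ is bounded
in $L^6_{1,\rm loc}$. Since $L^6_m$ is an algebra for $m\ge1$, induction gives
bounds in every $L^6_{m,\rm loc}$.
\end{proof}

Fix $\varepsilon>0$ so small that, on every ball of radius at most $\delta$, the
inequality $\int_B|F|^2<\varepsilon$ allows us to apply (d) and gives
$\|\alpha\|_{L^4}\le\delta$.

\subsection{Removable singularities}

The part of the next proof which concerns the connection reproves a theorem of
Uhlenbeck [U2]; compare also [DK, \S4.4] and [R].

\begin{pr}\label{remove}
A smooth solution on a punctured ball $B\setminus\{0\}$ with $F_A\in L^2$ and
$|\Psi|\le c_0$ extends smoothly over $0$ in a suitable gauge.
\end{pr}

\begin{proof}
Shrink $B$ so that its radius is at most $\delta$, the solution is smooth up to
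$\partial B$, and $\int_B|F_A|^2<\varepsilon$. Since $1/r$ is not integrable at
$0$, there are radii $r_j\to0$ with $r_j\int_{|x|=r_j}|F_A|^2\to0$. The
restrictions of $A$ to these spheres, pulled back to the unit sphere, have
curvature tending to zero in $L^2$. Flat connections on $S^3$ are trivial, and
the embedding $L^2_1(S^3)\subset L^4$ is compact. So by (e), along a subsequence,
they have connection matrices $a_j$ which tend to zero in $L^4$.

Extend the trivialization on $|x|=r_j$ outwards by radial parallel transport. On
$|x|\le r_j$ replace $A$ by $\chi(|x|/r_j)\,\pi^*a_j$, where $\pi(x)=x/|x|$ and
$\chi$ is a fixed function equal to $0$ near $0$ and to $1$ near $1$. The result
is a Lipschitz connection on $\bar B$. By scale invariance, the $L^2$-norm of its
curvature on $|x|\le r_j$ is at most
$$C\big(\|F_{a_j}\|_{L^2}+\|a_j\|_{L^2}+\|a_j\|_{L^4}^2\big)\longrightarrow0 .$$
For large $j$, (d) gives Coulomb representatives $\alpha_j$ of these connections.
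A subsequence converges weakly in $L^2_1$ to a form $\alpha$ with $d^*\alpha=0$
and $\|\alpha\|_{L^4}\le\delta$.

Fix a trivialization of $E$ on the punctured ball. On $|x|>r_j$ the gauge
transformation $g_j$ from $A$ to $\alpha_j$ satisfies $dg_j=g_jA-\alpha_jg_j$.
Hence the $g_j$ are bounded in $L^4_{1,\rm loc}(B\setminus\{0\})$, and a
subsequence converges weakly and almost everywhere to an $SU(2)$-valued map $g$
with
\begin{equation}\label{gauge}
dg=gA-\alpha g .
\end{equation}
In particular $g\in L^2_{2,\rm loc}(B\setminus\{0\})$, and $(\alpha,g\Psi)$ is a
weak solution on $B\setminus\{0\}$. It is also a weak solution on $B$. Indeed,
the curvature equation is an identity between $L^2$ functions, and since $g\Psi$
is bounded, cutting off a test spinor at radius $r$ produces an error $O(r^3)$ in
the Dirac equation. By Lemma \ref{reg} the pair $(\alpha,g\Psi)$ is smooth. By
(\ref{gauge}), $g$ is smooth away from $0$.
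\end{proof}

\subsection{Compactified moduli spaces}

For $m\ge0$, let $E_m$ be the Hermitian 2-bundle with $\det E_m=\det E$ and
$c_2(E_m)=c_2(E)-m$. An {\it ideal monopole} is an element
$([A,\Psi],\{x_1,\dots,x_m\})$ of $\mathcal M_\pg(E_m)\times S^m(X)$ for some
$m$. Its energy measure is $|F_A|^2+8\pi^2\sum\delta_{x_i}$. The ideal monopoles
carry the usual metrizable topology ([T, \S4.4], [DK, \S4.4.1]). A sequence
converges if the energy measures converge weakly and, after bundle isomorphisms
of determinant one, the pairs converge in $C^\infty_{\rm loc}$ away from the
points $x_i$ of the limit.

\begin{thry}
The space of ideal monopoles is compact. It contains $\mathcal M_\pg(E)$ as an
open subspace, whose closure is therefore compact.
\end{thry}

\begin{proof}
A weak limit of positive measures on $X$, each with an atom of mass at least
$8\pi^2$, has an atom. This proves openness. For compactness we use
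\begin{equation}\label{CW}
|F_A|^2\,vol=\tr(F_A\wedge F_A)+2|F_A^+|^2\,vol,\qquad
\int_X\tr(F_A\wedge F_A)=8\pi^2\big(c_2-\tfrac14c_1^2\big).
\end{equation}
By Lemma \ref{bound}, the energy is uniformly bounded, and $\mathcal M_\pg(E_m)$
is empty for large $m$. Since $S^m(X)$ is compact, it suffices to consider a
sequence of smooth solutions $(A_n,\Psi_n)$ on one bundle, which we call $E$.

Pass to a subsequence such that $|F_{A_n}|^2$ converges weakly to a measure
$\nu$. The set $Z=\{x\mid\nu(\{x\})\ge\varepsilon\}$ is finite. Every other point
is the centre of a ball on which the energy of $A_n$ is less than $\varepsilon$
for large $n$. By (d), Lemma \ref{reg} and (f), a subsequence of the connections
converges modulo gauge on $X\setminus Z$. Lemma \ref{reg} also bounds the gauge
invariant quantities $|\nabla_{A_n}^j\Psi_n|$ locally on $X\setminus Z$, so we
may assume that the spinors converge as well. By Proposition \ref{remove}, the
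limit extends to a solution $(A',\Psi')$ on a bundle $E'$ over $X$ with
$\det E'=\det E$. Moreover
$$\nu=|F_{A'}|^2+8\pi^2\sum_{x\in Z}m_x\delta_x,\qquad m_x>0 .$$

By Lemma \ref{bound} and dominated convergence,
$|F^+_{A_n}|^2\to|F^+_{A'}|^2$ in $L^1(X)$. For a small ball $B$ around
$x\in Z$, (\ref{CW}) then gives
$$8\pi^2m_x=\lim_n\int_B\tr(F_{A_n}\wedge F_{A_n})-\int_B\tr(F_{A'}\wedge F_{A'}).$$
Modulo $8\pi^2\Z$, these integrals are the Chern--Simons invariants of the
restrictions to $\partial B$, where $A_n$ converges to $A'$ modulo gauge. Hence
$m_x$ is an integer. The same computation over $X$ gives
$m:=\sum m_x=c_2(E)-c_2(E')$. So $E'\simeq E_m$, and the subsequence converges to
an ideal monopole.
\end{proof}

\section*{References}
\begingroup
\parindent0pt \parskip4pt

[A] Aronszajn, N.: {\it A unique continuation theorem for solutions of elliptic
partial differential equations or inequalities of second order}, J. Math. Pures
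Appl. 36, 235--249 (1957)

[BDE] Bryant, R.; Dunajski, M.; Eastwood, M.: {\it Metrisability of
two-dimensional projective structures}, J. Differential Geom. 83 (2009);
arXiv:0801.0300

[DK] Donaldson, S. K.; Kronheimer, P. B.: {\it The geometry of four-manifolds},
Oxford University Press (1990)

[F] Feehan, P. M. N.: {\it Generic metrics, irreducible rank-one $PU(2)$
monopoles, and transversality}, Comm. Anal. Geom. 8 (2000); arXiv:math/9809001

[FL] Feehan, P. M. N.; Leness, T. G.: {\it $PU(2)$ monopoles. I: Regularity,
Uhlenbeck compactness, and transversality}, J. Differential Geom. 49, 265--410
(1998)

[KM] Kruglikov, B.; Matveev, V. S.: {\it The geodesic flow of a generic metric
does not admit nontrivial integrals polynomial in momenta}, Nonlinearity 29
(2016); arXiv:1510.01493

[MS] McDuff, D.; Salamon, D.: {\it $J$-holomorphic curves and symplectic
topology}, Amer. Math. Soc. (2004)

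[OT] Okonek, Ch.; Teleman, A.: {\it Quaternionic monopoles}, Comm. Math. Phys.
180, 363--388 (1996)

[PT] Pidstrigach, V.; Tyurin, A.: {\it Localisation of the Donaldson invariants
along the Seiberg--Witten classes}, arXiv:dg-ga/9507004

[R] Rivi\`ere, T.: {\it The variations of Yang--Mills Lagrangian},
arXiv:1506.04554

[Sm] Smale, S.: {\it An infinite dimensional version of Sard's theorem}, Amer. J.
Math. 87, 861--866 (1965)

[T] Teleman, A.: {\it Moduli spaces of $PU(2)$-monopoles}, Asian J. Math. 4
(2000); arXiv:math/9906163

[U1] Uhlenbeck, K.: {\it Connections with $L^p$ bounds on curvature}, Comm. Math.
Phys. 83, 31--42 (1982)

[U2] Uhlenbeck, K.: {\it The Chern classes of Sobolev connections}, Comm. Math.
Phys. 101, 449--457 (1985)

\endgroup
\end{document}
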